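\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Mean-field pinning under long-range elasticity]{Mean-field pinning by localized dry friction under long-range elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a lattice interface driven through random dry-friction obstacles, with an elastic energy that contains a nonlocal term of order $\alpha$. Depinning is predicted to be of mean-field type above dimension $2\alpha$. We prove the predicted static exponents in every dimension, for $\alpha$ below a dimensional constant and for bounded obstacles of arbitrary strength. The extreme equilibria in a box differ from those of a medium with constant friction by an error with Gaussian tails, uniformly in the box and the load. Thus the roughness exponent is $0$ and the correlation length exponent is $1/\alpha$. Moreover, a statistically stationary equilibrium exists exactly at the critical force, and a flat interface driven at a distance $\epsilon$ below that force stops at height $O(\sqrt{\log (1/\epsilon)})$.
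\end{abstract}

\maketitle

\section{Introduction}

An elastic interface pushed through a field of obstacles comes to rest when the push is weak and keeps moving when it is strong. This is observed for crack fronts, dislocations, and magnetic domain walls alike. In physics the passage between the two regimes is regarded as a critical phenomenon, and the main question is how the interface behaves near the critical force.

We address this question for the lattice model
\begin{equation}\label{eq:main}
u_t+Au+\varphi(x,u)\,\partial|u_t|\ni f .
\end{equation}
Here $u(x,t)\in\R$ is the height of the interface above $x\in\Z^n$, $n\ge1$, and $f$ is the applied force. The random coefficient $\varphi\ge0$ is positive on the obstacles, where it switches on a dry friction, and $\partial|\cdot|$ is the subdifferential of the absolute value. The elastic operator is
\begin{equation}\label{eq:A}
Au(x)=-\kappa\Delta u(x)+\mu\sum_{y\ne x}\frac{u(x)-u(y)}{|x-y|^{n+\alpha}},\qquad \kappa\ge0,\quad \mu>0,\quad 0<\alpha<2,
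\end{equation}
with $\Delta$ the nearest-neighbor Laplacian. Nonlocal terms of this type arise when the interface deforms a surrounding body.

The friction term in \eqref{eq:main} is taken from Courte, Dondl, and Stefanelli \cite{CDS}. They treated the continuum equation with $A=-\Delta$ and showed that Poisson obstacles pin the interface at small forces of either sign. Their barrier goes back to \cite{DDS}, and a counterpart for the fractional Laplacian is built in \cite{DST}. Criteria for propagation at positive speed are found in \cite{BT,DS,FI}, and the dependence of the threshold on the obstacle density is studied in \cite{CDO}. These works do not describe the interface at the critical force.

The physical theory \cite{NSTL,NF,EK,LWC} does so by means of exponents. A critical interface of linear size $R$ has height fluctuations of order $R^\zeta$, and a change $\epsilon$ of the force is felt beyond the length $\epsilon^{-\nu}$. For $n>2\alpha$ the exponents are predicted to take the \emph{mean-field} values
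\begin{equation}\label{eq:MF}
\zeta=0,\qquad \nu=1/\alpha .
\end{equation}
Explicit calculations are available when all sites interact equally \cite{Fi,VD}, and for a one-dimensional periodic toy model \cite{KM}. The closest rigorous result known to us concerns \emph{ground states}. Dembin, Elboim, Hadas, and Peled \cite{DEHP} proved that these are localized in high dimensions, using the concentration of the minimal energy. The states relevant to depinning are instead the extreme metastable ones. They are not energy minimizers, and that argument does not apply to them.

We prove \eqref{eq:MF} for all $\alpha\le\alpha_0(n)$, where $\alpha_0(n)>0$ depends only on the dimension. No smallness of the disorder is needed, and $\mu$ may be arbitrarily small compared with $\kappa$. Let $U_\Lambda[f]$ be the lowest equilibrium in a box $\Lambda$ with zero exterior data, and let $G_\Lambda$ be the inverse of $A$ on $\Lambda$. Our main result, Theorem~\ref{thm:main}, provides a deterministic force $F^*$ such that
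\begin{equation}\label{eq:intro}
\P\Big(\big|U_\Lambda[f](x)-G_\Lambda(f-F^*)(x)\big|>r\Big)\le 2e^{-r^2/C}
\end{equation}
for all $\Lambda$, $f$, $x$, and $r>0$. The obstacles thus act like a constant dry friction $F^*$, up to an error of order one. In a cube of side $R$ the a priori bound on this error is of order $R^\alpha$. To our knowledge, these are the first depinning exponents determined rigorously on a finite-dimensional lattice for obstacles that are not periodic in the direction of motion.

The result falls short of the full prediction. The constant $\alpha_0(n)$ is small, whereas \eqref{eq:MF} is expected for all $\alpha<n/2$. The purely local case $\mu=0$ is not covered, and we do not determine the exponent of the velocity.

Two ingredients of the proof are classical: the comparison principle, known in physics as the no-passing rule \cite{Mi}, and the statistical tilt symmetry \cite{NF}, which is also central in \cite{DEHP}. Comparing a solution with independent solutions on subcubes is borrowed from quantitative homogenization, see \cite{AS}. The new point is that, for small $\alpha$, a cube feels its exterior mainly through averages of the interface over much larger cubes. The force from outside therefore lies in a small deterministic envelope, up to a random factor of order one. By the tilt symmetry, the mean response to this envelope can be computed exactly, even though the response consists of avalanches. This yields a contraction for the fluctuations on all scales at once.

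The estimate \eqref{eq:intro} is proved in Section~\ref{sec:eq}. In Section~\ref{ssec:critical} we construct the interface at the critical force and find the limit law of the threshold of a finite sample. Section~\ref{ssec:pinning} treats the evolution \eqref{eq:main} from flat initial data and identifies $F^*$ as its depinning threshold.

\section{Equilibria in Finite Domains}\label{sec:eq}

We write $Au=J_0u-J*u$, where $J(0)=0$,
\[
J(x)=\kappa\one_{\{|x|=1\}}+\mu|x|^{-n-\alpha}\quad (x\neq0),\qquad J_0=\sum_xJ(x).
\]
From now on $\alpha\le1/2$, unless stated otherwise. Our assumptions on the medium are the following.
\begin{enumerate}[label=P\arabic*)]
\item\label{P1} The random functions $\varphi(x,\cdot)\colon\R\to\R$, $x\in\Z^n$, are independent and identically distributed.
\item\label{P2} For every $h\in\R$, the function $\varphi(0,h+\cdot)$ has the same law as $\varphi(0,\cdot)$.
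\item\label{P3} There are deterministic $\bar\varphi$ and $L$ such that $0\le\varphi\le\bar\varphi$ and $\varphi(x,\cdot)$ is $L$-Lipschitz.
\end{enumerate}
These hold for the lattice version of the medium in \cite{CDS}, where $\varphi(x,\cdot)$ is the mollified indicator of a union of intervals centered at Poisson points.

The symbol $C_n$ denotes constants that depend only on $n$. Constants $C$ and $c$ may also depend on $\alpha,\kappa,\mu,\bar\varphi,L$. A \emph{box} is a product of $n$ finite intervals of $\Z$, and $\av vQ$ is the average of $v$ over $Q$. For random variables we use the sub-Gaussian norm
\[
\|X\|\coloneqq\inf\{K>0:\ \E e^{X^2/K^2}\le2\}.
\]
It has the following standard properties \cite[Sections 2.5 and 2.6]{Ve}.
\begin{enumerate}[label=N\arabic*)]
\item $\E|X|\le\|X\|$ and $\|X-\E X\|\le2\|X\|$.
\item\label{N2} $\P(|X|>r\|X\|)\le2e^{-r^2}$. Conversely, if $\P(|X|>rK)\le C_ne^{-r^2/4}$ for all $r\ge1$, then $\|X\|\le C_nK$.
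\item\label{N3} If the $X_i$ are independent and centered, then $\|\sum_i X_i\|^2$ is at most an absolute constant times $\sum_i\|X_i\|^2$.
\end{enumerate}

\subsection{The lowest equilibrium}
Let $\Lambda\subset\Z^n$ be finite. Functions on $\Lambda$ are extended by zero, and $A_\Lambda u\coloneqq A(\one_\Lambda u)|_\Lambda$. The Neumann series shows that $G_\Lambda\coloneqq A_\Lambda^{-1}$ exists and is symmetric, and that its entries are nonnegative and increase with $\Lambda$. If $B$ is a cube of side $R$, then
\[
A_B1\ge\mu\sum_{|z|_\infty\ge R}|z|^{-n-\alpha}\ge \frac{\mu R^{-\alpha}}{C_n\alpha}.
\]
Therefore
\begin{equation}\label{eq:G1}
J_0^{-1}\le G_B1\le C_n\,\alpha\,\mu^{-1}R^\alpha\quad\text{on }B.
\end{equation}
The factor $\alpha$ in \eqref{eq:G1} will be our small parameter.

Given $f\colon\Lambda\to\R$, we call $u\colon\Lambda\to\R$ an \emph{equilibrium} if $|f-A_\Lambda u|\le\varphi(\cdot,u)$, and a \emph{supersolution} if $A_\Lambda u+\varphi(\cdot,u)\ge f$.

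\begin{lemma}[Least supersolution]\label{lem:U}
There is a least supersolution $U_\Lambda[f]$. It has the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item $A_\Lambda U_\Lambda[f]+\varphi(\cdot,U_\Lambda[f])=f$. In particular, $U_\Lambda[f]$ is the lowest equilibrium, and $G_\Lambda(f-\bar\varphi)\le U_\Lambda[f]\le G_\Lambda f$.
\item $U_\Lambda[f]$ is nondecreasing in $f$.
\item If $S\subset\Lambda$ and $u=U_\Lambda[f]$, then $u|_S=U_S[f+J*(\one_{S^c}u)]$.
\item If $f$ is deterministic, then $U_\Lambda[f]-G_\Lambda f$ has the same law as $U_\Lambda[0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of supersolutions is closed, contains $G_\Lambda f$, and is bounded below by $G_\Lambda(f-\bar\varphi)$. Lowering a function away from $x$ increases $A_\Lambda u(x)$, so this set is stable under minima. Hence it has a least element. This element is lower semicontinuous in $\varphi$ with respect to locally uniform convergence, and so it is measurable.

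If the inequality were strict at some site, we could lower the function there. This proves (i), and (ii) is immediate. In (iii), $u|_S$ is a supersolution of the problem on $S$, so it dominates the right-hand side. Replacing $u|_S$ by the right-hand side produces a supersolution on $\Lambda$, which gives the reverse inequality.

For (iv), let $h=G_\Lambda f$. Then $U_\Lambda[f]-h$ is the least supersolution for zero force in the medium $\varphi(x,h(x)+\cdot)$. By \ref{P1} and \ref{P2}, this medium has the same law as $\varphi$.
\end{proof}

Property (iv) is the tilt symmetry. It holds for deterministic forces only, whereas the force in (iii) depends on the medium. The next two subsections bridge this gap.

\subsection{The force exerted from outside a cube}
Let $b\ge2$ be an integer, to be fixed later in terms of $n$. The constants $C_n$ will not depend on $b$. We put
\[
R_j\coloneqq b^j,\qquad \sigma_j\coloneqq R_j^{-1/4},\qquad \delta\coloneqq b^{-1/2},
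\]
and call any translate of $\{1,\dots,R_j\}^n$ a \emph{$j$-cube}. For a random function $v$ on $\Z^n$, let
\[
K(v)\coloneqq\sup\big\{\sigma_i^{-1}\|\av vQ\| :\ i\ge0,\ Q\text{ an $i$-cube}\big\}.
\]

Fix a $j$-cube $B=x_0+\{1,\dots,R_j\}^n$. For each $i\ge0$ we tile $\Z^n$ by the $i$-cubes $x_0+R_iz+\{1,\dots,R_i\}^n$, $z\in\Z^n$. These tilings are nested. We write $Q_i(y)$ for the $i$-th tile containing $y$, and $\mathcal Q(B)$ for the family of all tiles disjoint from $B$. For an $i$-cube $Q\in\mathcal Q(B)$, set $\sigma_Q\coloneqq\sigma_i$ and
\[
\omega_Q\coloneqq\Big(\frac{R_i+R_j+\dist(Q,B)}{\min\{R_i,R_j\}}\Big)^{1/8}\ge1 .
\]
Finally, let
\[
[v]_B\coloneqq\sup_{Q\in\mathcal Q(B)}\frac{|\av vQ|}{\sigma_Q\,\omega_Q}.
\]

\begin{lemma}\label{lem:max}
Every random function $v$ satisfies $\|[v]_B\|\le C_nK(v)$.
\end{lemma}

\begin{proof}
Let $t\ge1$. If an $i$-cube has $\omega_Q\le t$, then $|i-j|\le8\log_2t$, and both $R_j$ and $\dist(Q,B)$ are at most $t^8R_i$. There are at most $C_nt^{8n+1}$ such tiles, so $\sum_Qe^{1-\omega_Q^2}\le C_n$. For $r\ge1$ we have $r^2\omega_Q^2\ge r^2+\omega_Q^2-1$, whence
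\[
\P\big([v]_B>rK(v)\big)\le\sum_Q2e^{-r^2\omega_Q^2}\le C_ne^{-r^2}.
\]
The claim follows from \ref{N2}.
\end{proof}

\begin{lemma}[Envelope]\label{lem:env}
There is $\alpha_0=\alpha_0(n,b)>0$ such that for $\alpha\le\alpha_0$ the following holds with some $j_0\geq 0$. For every $j$-cube $B$ with $j\ge j_0$ there is a deterministic function $\Phi_B\colon B\to[0,\infty)$ such that
\begin{equation}\label{eq:env}
|J*(\one_{B^c}v)|\le[v]_B\,\Phi_B\quad\text{on }B
\end{equation}
for all finitely supported $v$, and
\begin{equation}\label{eq:envav}
\av{G_B\Phi_B}B\le\delta^3\sigma_j .
\end{equation}
Moreover, for $j\ge j_0$ every $x\in\Z^n$ lies in some $j$-cube $B$ with
\begin{equation}\label{eq:envpt}
G_B\Phi_B(x)\le\delta^3\sigma_j.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Decomposition of the kernel.} For $x\in B$ put
\[
p(x,Q)\coloneqq\mu\min_{y\in Q}|x-y|^{-n-\alpha}\quad\text{if }Q\in\mathcal Q(B),
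\]
and $p(x,Q)\coloneqq0$ for tiles that meet $B$. For $y\notin B$ let
\[
p_i(x,y)\coloneqq p(x,Q_i(y))-p(x,Q_{i+1}(y))\ge0 .
\]
This quantity depends on $y$ only through $Q_i(y)$, and it vanishes unless $Q_i(y)\in\mathcal Q(B)$. Its sum over $i\ge0$ is $\mu|x-y|^{-n-\alpha}$. Hence
\[
\mu\sum_{y\notin B}|x-y|^{-n-\alpha}v(y)=\sum_{y\notin B}\sum_{i\ge0}p_i(x,y)\av v{Q_i(y)},
\]
and \eqref{eq:env} holds with
\[
\Phi_B(x)\coloneqq\sum_{y\notin B}\Big(\kappa\one_{\{|x-y|=1\}}\,\omega_{\{y\}}+\sum_{i\ge0}p_i(x,y)\,\sigma_i\,\omega_{Q_i(y)}\Big).
\]

\emph{Step 2: Pointwise bounds.} Let $r=|x-y|$. We claim that
\begin{equation}\label{eq:pi}
p_i(x,y)\le C_n\mu b\,R_i\,(R_i+r)^{-n-1-\alpha}.
\end{equation}
If $r\le R_i$, this holds because $Q_i(y)$ contains a point at distance at least $R_i/3$ from $x$. If $R_i<r\le2\sqrt nR_{i+1}$, it follows from $p_i\le\mu r^{-n-\alpha}$. If $r>2\sqrt nR_{i+1}$, the tile $Q_{i+1}(y)$ neither contains $B$ nor lies in $B$, so it belongs to $\mathcal Q(B)$. Then
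\[
p_i(x,y)\le\mu\big(r^{-n-\alpha}-(r+\sqrt nR_{i+1})^{-n-\alpha}\big),
\]
which again gives \eqref{eq:pi}.

Write $\rho(r)=\max\{r/R_j,R_j/r\}$ and $s_i=R_i/r$. Since $\dist(Q_i(y),B)\le r$, we have $\omega_{Q_i(y)}^8\le3\rho(r)\max\{s_i,1/s_i\}$. Together with \eqref{eq:pi} this yields
\[
p_i(x,y)\,\sigma_i\,\omega_{Q_i(y)}\le C_n\mu b\,r^{-n-\alpha-1/4}\rho(r)^{1/8}\min\{s_i,1/s_i\}^{5/8}.
\]
The sum over $i$ of the last factor is bounded by an absolute constant.

\emph{Step 3: Averaging.} For given $z$, the proportion of $x\in B$ with $x+z\notin B$ is at most $\min\{1,n|z|/R_j\}$. Using $\alpha\le1/2$, we obtain
\begin{align*}
\av{\Phi_B}B&\le C_n\kappa R_j^{-7/8}+C_n\mu b\sum_{z\ne0}\min\Big\{1,\frac{|z|}{R_j}\Big\}|z|^{-n-\alpha-1/4}\rho(|z|)^{1/8}\\
&\le C_n\kappa R_j^{-7/8}+C_n\mu b\,R_j^{-\alpha-1/4}.
\end{align*}
By the symmetry of $G_B$ and \eqref{eq:G1},
\[
\av{G_B\Phi_B}B=\av{\Phi_B\,G_B1}B\le C_n\big(\kappa\mu^{-1}R_j^{-1/8}+\alpha b\big)\sigma_j .
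\]
Choose $\alpha_0\le1/2$ with $C_n\alpha_0b\le\delta^3/2$, and $j_0$ with $C_n\kappa\mu^{-1}R_{j_0}^{-1/8}\le\delta^3/2$. This proves \eqref{eq:envav}. Some point of $B$ then satisfies \eqref{eq:envpt}. As the construction commutes with translations, we can move $B$ so that this point is $x$.
\end{proof}

From now on we assume $\alpha\le\alpha_0$.

\subsection{Fluctuations}
Let $V_\Lambda\coloneqq U_\Lambda[0]-\E U_\Lambda[0]$. By Lemma~\ref{lem:U}(iv), this has the law of $U_\Lambda[f]-\E U_\Lambda[f]$ for every deterministic $f$. Being bounded and finitely supported, it satisfies $K(V_\Lambda)<\infty$.

The next lemma compares the solution in a cube with one that sees only the mean of the exterior. The error has two parts. One is small, and the other is local and has a small mean.

\begin{lemma}[Decoupling]\label{lem:dec}
Let $\Lambda$ be finite, and let $K>0$ satisfy $K(V_S)\le K$ for all $S\subset\Lambda$. Let $f$ be deterministic and $u=U_\Lambda[f]$. For a $j$-cube $B$ with $j\ge j_0$, put
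\[
f_B\coloneqq f+J*(\one_{B^c}\E u),\qquad u_B\coloneqq U_{B\cap\Lambda}[f_B],\qquad\lambda_B\coloneqq[u-\E u]_B .
\]
Then there is a random variable $Y_B\ge0$, depending only on $\varphi(x,\cdot)$ for $x\in B$, such that
\begin{equation}\label{eq:dec}
|\av{u-u_B}B|\le Y_B+5\delta\sigma_j\lambda_B
\end{equation}
and
\begin{equation}\label{eq:dec2}
\|Y_B\|\le C_nK\sigma_j,\qquad\E Y_B\le C_n\delta K\sigma_j,\qquad\|\lambda_B\|\le C_nK .
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\lambda_B$ is Lemma~\ref{lem:max}. Let $S=B\cap\Lambda$. By Lemma~\ref{lem:U}(iii),
\begin{equation}\label{eq:freeze}
u|_S=U_S\big[f_B+J*(\one_{B^c}(u-\E u))\big].
\end{equation}
By \eqref{eq:env} and monotonicity, both $u|_S$ and $u_B$ lie between $U_S[f_B-\lambda_B\Phi_B]$ and $U_S[f_B+\lambda_B\Phi_B]$. Hence $|\av{u-u_B}B|\le D(\lambda_B)$, where
\[
D(t)\coloneqq\av{U_S[f_B+t\Phi_B]-U_S[f_B-t\Phi_B]}B,\qquad t\ge0.
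\]
The random function $D$ is nonnegative and nondecreasing, and it depends only on the medium above $B$. For deterministic $t$ the tilt symmetry applies. With \eqref{eq:envav} it gives
\[
\E D(t)=2t\av{G_S\Phi_B}B\le2t\delta^3\sigma_j,\qquad\|D(t)-\E D(t)\|\le2K\sigma_j .
\]

Let $t_k=kK\delta^{-2}$, so that $\E D(t_k)\le2k\delta K\sigma_j$. Define
\[
Z\coloneqq\sup_{k\ge1}\Big(D(t_{k+1})-\E D(t_{k+1})-\frac{kK\sigma_j}\delta\Big)_+,\qquad Y_B\coloneqq D(t_1)+Z .
\]
If $\lambda_B\le t_1$, then $D(\lambda_B)\le Y_B$. If $t_k<\lambda_B\le t_{k+1}$ with $k\ge1$, then
\[
D(\lambda_B)\le Z+2(k+1)\delta K\sigma_j+\frac{kK\sigma_j}\delta\le Z+\frac{5kK\sigma_j}{\delta}\le Y_B+5\delta\sigma_j\lambda_B .
\]
This proves \eqref{eq:dec}. Finally, for $r\ge0$,
\[
\P(Z>rK\sigma_j)\le\sum_{k\ge1}2e^{-(r+k/\delta)^2/4}\le2\sqrt\pi\,\delta\,e^{-r^2/4}.
\]
So $Z$ obeys the first two bounds in \eqref{eq:dec2}, and so does $D(t_1)$.
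\end{proof}

\begin{proposition}[Uniform fluctuation bound]\label{prop:fluct}
If $b$ is large enough in terms of $n$, then $K(V_\Lambda)\le C$ for all finite $\Lambda\subset\Z^n$.
\end{proposition}

\begin{proof}
Fix a finite set $\Lambda_0$ and let $K\coloneqq\max_{\Lambda\subset\Lambda_0}K(V_\Lambda)<\infty$. We may assume $K>0$. It suffices to prove $K\le C+K/2$ with $C$ independent of $\Lambda_0$. Let $\Lambda\subset\Lambda_0$ and $u=U_\Lambda[0]$.

\emph{Step 1: Large cubes.} Let $Q$ be a $(j+1)$-cube with $j\ge j_0$, and split it into $b^n$ disjoint $j$-cubes $B$. Then $\av uQ=X+X'$ with
\[
X=b^{-n}\sum_B\av{u_B}B,\qquad X'=b^{-n}\sum_B\av{u-u_B}B .
\]
The terms of $X$ are independent, because the forces $f_B$ are deterministic. After centering, each has norm at most $K\sigma_j$. By \ref{N3} and $b^{-n/2}\le\delta$, we get $\|X-\E X\|\le C_n\delta K\sigma_j$. Next, \eqref{eq:dec} gives
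\[
|X'|\le b^{-n}\sum_B(Y_B-\E Y_B)+b^{-n}\sum_B\big(\E Y_B+5\delta\sigma_j\lambda_B\big).
\]
The $Y_B$ are independent too. We apply \ref{N3} to the first sum and the triangle inequality to the second. By \eqref{eq:dec2}, $\|X'\|\le C_n\delta K\sigma_j$. Altogether,
\[
\|\av{V_\Lambda}Q\|\le C_n\delta K\sigma_j=C_nb^{-1/4}K\sigma_{j+1}\le\tfrac12K\sigma_{j+1}
\]
if $b$ is large.

\emph{Step 2: Small cubes.} Given $x\in\Lambda$, choose a $j_0$-cube $B\ni x$ with \eqref{eq:envpt}. By \eqref{eq:freeze}, Lemma~\ref{lem:U}(i), and \eqref{eq:env},
\[
|u(x)-G_{B\cap\Lambda}f_B(x)|\le\bar\varphi\,G_B1(x)+\lambda_BG_B\Phi_B(x)\le C+\delta^3\sigma_{j_0}\lambda_B .
\]
The number $G_{B\cap\Lambda}f_B(x)$ is deterministic. Hence
\[
\|V_\Lambda(x)\|\le C+C_n\delta^3K\sigma_{j_0}\le C+\tfrac12K\sigma_{j_0}
\]
if $b$ is large. By the triangle inequality, $\sigma_j^{-1}\|\av{V_\Lambda}Q\|\le C+K/2$ for every $j$-cube $Q$ with $j\le j_0$.
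\end{proof}

\subsection{The effective friction}
We now fix $b=b(n)$ so large that Proposition~\ref{prop:fluct} holds and
\begin{equation}\label{eq:b}
2b^{-5/4}+2nb^{-3/4}\le\tfrac12 .
\end{equation}
Then $\alpha_0$ depends only on $n$. It remains to locate the mean of the interface.

\begin{theorem}[Effective dry friction]\label{thm:main}
For every $n\ge1$ there is $\alpha_0(n)>0$ with the following property. Let $0<\alpha\le\alpha_0(n)$, $\kappa\ge0$, $\mu>0$, and assume \emph{\ref{P1}--\ref{P3}}. Then there are deterministic constants $F^*\in[0,\bar\varphi]$ and $C<\infty$ such that
\begin{equation}\label{eq:thm}
\big\|\av{U_\Lambda[f]-G_\Lambda(f-F^*)}Q\big\|\le CR^{-1/4}
\end{equation}
for every box $\Lambda$, every deterministic $f\colon\Lambda\to\R$, and every cube $Q\subset\Z^n$ of side $R\ge1$. For $R=1$ this gives \eqref{eq:intro}.
\end{theorem}

\begin{proof}
For a $j$-cube $B$ let $\chi_j\coloneqq\av{G_B1}B\ge J_0^{-1}$, and define $F_j$ by $\av{\E U_B[0]}B=-\chi_jF_j$. These numbers do not depend on the position of $B$, and $0\le F_j\le\bar\varphi$ by Lemma~\ref{lem:U}(i). Given a box $\Lambda$ and a constant force $F\in[0,\bar\varphi]$, put $m\coloneqq\E U_\Lambda[F]$ and
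\begin{align*}
M&\coloneqq\sup\big\{\sigma_i^{-1}|\av mQ|:\ i\ge0,\ Q\text{ an $i$-cube}\big\},\\
H&\coloneqq\max\big\{\sigma_j^{-1}\chi_j|F-F_j|:\ j\ge j_0,\ \Lambda\text{ contains a $j$-cube}\big\},
\end{align*}
with $\max\emptyset=0$. Both are finite, and $[m]_B\le M$ for every $B$.

\emph{Step 1: The mean is controlled by $H$.} Let $B\subset\Lambda$ be a $j$-cube with $j\ge j_0$, and let $u_B$ be as in Lemma~\ref{lem:dec} with $f=F$. That lemma and Proposition~\ref{prop:fluct} give $|\av{m-\E u_B}B|\le C\sigma_j$. By the tilt symmetry,
\[
\av{\E u_B}B=\chi_j(F-F_j)+\av{G_B(J*(\one_{B^c}m))}B .
\]
With Lemma~\ref{lem:env} we obtain
\begin{equation}\label{eq:mean}
|\av mB-\chi_j(F-F_j)|\le(C+\delta^3M)\sigma_j .
\end{equation}
Now split any $(j+1)$-cube $Q$, $j\ge j_0$, into $b^n$ $j$-cubes. Since $\Lambda$ is a box, at most $2nb^{n-1}$ of them meet both $\Lambda$ and its complement. On these we use the definition of $M$, and on those inside $\Lambda$ we use \eqref{eq:mean}. By \eqref{eq:b},
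\[
\frac{|\av mQ|}{\sigma_{j+1}}\le b^{1/4}\Big(H+C+\delta^3M+\frac{2n}bM\Big)\le b^{1/4}H+C+\frac M2 .
\]
For small cubes, let $x\in\Lambda$ and choose a $j_0$-cube $B\ni x$ with \eqref{eq:envpt}. Taking expectations in Lemma~\ref{lem:U}(i), we find that on $B\cap\Lambda$
\[
m=G_{B\cap\Lambda}\big(F-\E\varphi(\cdot,U_\Lambda[F])+J*(\one_{B^c}m)\big).
\]
Thus $|m(x)|\le C+\delta^3\sigma_{j_0}M$, and $\sigma_j^{-1}|\av mQ|\le C+M/2$ for all $j$-cubes $Q$ with $j\le j_0$. The two cases together give
\begin{equation}\label{eq:MH}
M\le2b^{1/4}H+C .
\end{equation}

\emph{Step 2: Convergence of $F_j$.} Take for $\Lambda$ a $k$-cube, $k\ge j_0$, and $F=F_k$. Then $\av m\Lambda=0$. For $j_0\le j\le k$, we average \eqref{eq:mean} over the $j$-cubes that tile $\Lambda$. Using \eqref{eq:MH} and \eqref{eq:b}, we get
\[
H\le C+\delta^3M\le C+2b^{-5/4}H\le C+H/2 .
\]
Hence $\chi_j|F_k-F_j|\le C\sigma_j$ whenever $j_0\le j\le k$. So $F_k$ converges to some $F^*$, and $\chi_j|F^*-F_j|\le C\sigma_j$ for all $j\ge j_0$.

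\emph{Step 3: Conclusion.} For any box $\Lambda$ and $F=F^*$, Step 2 gives $H\le C$, and \eqref{eq:MH} gives $M\le C$. With Proposition~\ref{prop:fluct} we conclude that $K(U_\Lambda[F^*])\le C$. Since $U_\Lambda[f]-G_\Lambda(f-F^*)$ has the law of $U_\Lambda[F^*]$, this is \eqref{eq:thm} for $j$-cubes. A cube of arbitrary side $R$ can be tiled greedily from one corner by $i$-cubes with $R_i\le R$, so that the $i$-cubes fill a proportion at most $nR_{i+1}/R$ of it. The triangle inequality then yields the bound
\[
C\sum_{i:\,R_i\le R}\frac{R_{i+1}}{R}\,\sigma_i\le CR^{-1/4}.\qedhere
\]
\end{proof}

\begin{remark}
Apply the theorem to $-u$ and the medium $\varphi(x,-\,\cdot)$. It shows that the highest equilibrium equals $G_\Lambda(f+F_*)$ up to an error of the same kind, for some $F_*\geq0$. If the law of the medium is invariant under this reflection, as for the obstacles of \cite{CDS}, then $F_*=F^*$. The two extreme branches of the hysteresis loop are then those of \eqref{eq:main} with $\varphi$ replaced by the constant $F^*$.
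\end{remark}

\begin{remark}
Some restriction on $\alpha$ is necessary. If $\varphi(x,s)$ is random but does not depend on $s$, then $U_\Lambda[f]=G_\Lambda(f-\varphi)$. The variance at the origin is a positive multiple of $\sum_yG_\Lambda(0,y)^2$, which is unbounded in $\Lambda$ when $n\le2\alpha$.
\end{remark}

\section{Application to the depinning transition}

Throughout this section the hypotheses of Theorem~\ref{thm:main} are in force. We write $\Lambda_R\coloneqq\{x\in\Z^n:|x|_\infty\le R\}$. We will use the elementary bound
\begin{equation}\label{eq:log}
\sum_yJ(y)\log(1+|y|/R)\le CR^{-\alpha},\qquad R\ge1,
\end{equation}
which also holds with $\min\{1,|y|/R\}$ in place of the logarithm.

\subsection{The critical state}\label{ssec:critical}

\begin{theorem}[A flat equilibrium at the critical force]\label{thm:W}
As the box $\Lambda$ exhausts $\Z^n$, each $U_\Lambda[F^*](x)$ converges in $L^1$ to a limit $W(x)$. The random function $W$ is a measurable function of the medium and commutes with lattice translations. Almost surely,
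\begin{equation}\label{eq:W}
AW+\varphi(\cdot,W)=F^*\quad\text{on }\Z^n,
\end{equation}
and $\|\av WQ\|\le CR^{-1/4}$ for every cube $Q$ of side $R\ge1$. Moreover, $F^*=\E\varphi(0,W(0))$, and $F^*>0$ unless $\varphi$ vanishes identically.
\end{theorem}

\begin{proof}
Fix $x$ and $j\ge j_0$, and choose a $j$-cube $B\ni x$ with \eqref{eq:envpt}. Let $\Lambda\supset B$ be a box, $u=U_\Lambda[F^*]$, and $t=\sigma_j^{-1/2}$. On the event $\{[u]_B\le t\}$, Lemmas~\ref{lem:U} and~\ref{lem:env} give
\[
|u(x)-U_B[F^*](x)|\le U_B[F^*+t\Phi_B](x)-U_B[F^*-t\Phi_B](x).
\]
The right-hand side is nonnegative and has expectation $2tG_B\Phi_B(x)\le2\sigma_j^{1/2}$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:max}, the complementary event has probability at most $2e^{-t^2/C}$, and the left-hand side is bounded in $L^2$. Therefore
\[
\E\big|U_\Lambda[F^*](x)-U_B[F^*](x)\big|\le C\sigma_j^{1/2}\quad\text{for all boxes }\Lambda\supset B.
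\]
So the limit exists and does not depend on the exhaustion. In particular it commutes with translations. The bounds \eqref{eq:thm} pass to the limit by Fatou's lemma. Lemma~\ref{lem:U}(i) passes to the limit in $L^1$, because $J$ is summable and $\varphi$ is Lipschitz. This gives \eqref{eq:W}. Since $\E AW(0)=0$, the formula for $F^*$ follows.

If $F^*=0$, then $\varphi(\cdot,W)=0$ and $AW=0$. Hence
\[
0=\E[W(0)AW(0)]=\tfrac12\sum_yJ(y)\,\E(W(y)-W(0))^2 .
\]
Thus $W$ is constant in space. It equals its averages over large cubes, so it vanishes. Then $\varphi(0,0)=0$ almost surely, and $\varphi\equiv0$ by \ref{P1}--\ref{P3}.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:W} express that $\zeta=0$. To read off $\nu$, we define the threshold of a finite sample by
\[
F^*_R\coloneqq\sup\{F\in\R:\ U_{\Lambda_R}[F](0)\le0\}.
\]
This is the largest constant force at which some equilibrium in $\Lambda_R$ has its center at or below height zero.

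\begin{corollary}[Finite-size scaling]\label{cor:nu}
For integers $R\geq1$, the numbers $g_R\coloneqq G_{\Lambda_R}1(0)$ satisfy $cR^\alpha\le g_R\le CR^\alpha$. As $R\to\infty$,
\[
g_R\,(F^*-F_R^*)\longrightarrow W(0)\quad\text{in law}.
\]
The limit is nondegenerate unless $\varphi$ is a deterministic constant. Thus $F^*_R$ fluctuates around $F^*$ on the scale $R^{-1/\nu}$ with $\nu=1/\alpha$.
\end{corollary}

\begin{proof}
The upper bound on $g_R$ follows from \eqref{eq:G1}. The function $h=(1-|x|_\infty/R)_+$ has $|Ah|\le CR^{-\alpha}$ by \eqref{eq:log}. Hence $1=G_{\Lambda_R}A_{\Lambda_R}h(0)\le CR^{-\alpha}g_R$.

The map $F\mapsto U_{\Lambda_R}[F]$ is nondecreasing. It is left-continuous, since a limit of supersolutions is a supersolution. By the tilt symmetry, for every $s\in\R$,
\[
\P\big(g_R(F^*-F_R^*)\le s\big)=\P\big(U_{\Lambda_R}[F^*-s/g_R](0)\le0\big)=\P\big(U_{\Lambda_R}[F^*](0)\le s\big).
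\]
The convergence now follows from Theorem~\ref{thm:W}. If $W(0)$ is deterministic, then $W$ is a deterministic constant. In that case \eqref{eq:W} and \ref{P1}--\ref{P3} force $\varphi\equiv F^*$.
\end{proof}

\subsection{Pinning and depinning}\label{ssec:pinning}
We turn to the evolution \eqref{eq:main} with a constant force $F\ge0$ and flat initial data. Solving the inclusion for $u_t$, we obtain
\begin{equation}\label{eq:ode}
u_t=\Theta[u]\coloneqq\operatorname{sign}(F-Au)\,\big(|F-Au|-\varphi(\cdot,u)\big)_+,\qquad u(\cdot,0)=0 .
\end{equation}
The map $\Theta$ is Lipschitz on $\ell^\infty(\Z^n)$, so there is a unique global solution. Note that $\Theta[w]\le(F-Aw-\varphi(\cdot,w))_+$.

\begin{proposition}[Comparison]\label{prop:comp}
Let $S\subset\Z^n$, and let $v,w\colon\Z^n\times[0,T]\to\R$ be Lipschitz in time, uniformly in space, and of at most logarithmic growth in space. Assume that $v_t\le\Theta[v]$ and $w_t\ge\Theta[w]$ on $S$, and that $v\le w$ at time zero and outside $S$. Then $v\le w$.
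\end{proposition}

\begin{proof}
Let $e(t)=\sup_x(v-w)_+(x,t)<\infty$. Wherever $v>w$, we have $Aw-Av\le J_0e$. The right-hand side of \eqref{eq:ode} is nondecreasing in $F-Au$, and it is $1$-Lipschitz in both $F-Au$ and $\varphi$. Hence $\partial_t(v-w)_+\le(J_0+L)e$, and Gronwall's lemma gives $e=0$.
\end{proof}

In particular $0\le u\le Ft$. Comparing $u$ with its time shifts shows that $u$ is nondecreasing in time.

\begin{theorem}[Pinning and depinning]\label{thm:pin}
Let $u$ solve \eqref{eq:ode} with $F\ge0$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $\epsilon=F^*-F>0$, then for all $r\ge0$
\[
\P\Big(\sup_{t\geq0}u(0,t)>C\sqrt{\log(2+1/\epsilon)}+r\Big)\le Ce^{-r^2/C}.
\]
\item If $T\ge2$ is an integer and $F\le F^*+cT^{-1-5\alpha}$, then
\[
\P\big(u(0,T)>C\sqrt{\log T}\big)\le C/T.
\]
In particular, at $F=F^*$ almost surely $u(0,t)=O(\sqrt{\log t})$ as $t\to\infty$.
\item If $F>F^*$, then almost surely $u(x,t)\to\infty$ as $t\to\infty$, for every $x$.
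\end{enumerate}
\end{theorem}

\begin{proof}
Ad (a): As in \cite{DST}, we use a barrier that grows slowly in space. For $R\ge3$ let
\[
h(x)=r/2+C_0\sqrt{\log(R+|x|)}.
\]
Then $|h(x+y)-h(x)|\le C_0\log(1+|y|/R)$, so $|Ah|\le CC_0R^{-\alpha}$ by \eqref{eq:log}. Let $W^h$ be the critical state of the medium $\varphi(x,h(x)+\cdot)$. It has the same law as $W$. If the constant $C_0$ is large enough, then
\[
\P\big(|W^h(x)|>h(x)\text{ for some }x\big)\le\sum_x2e^{-h(x)^2/C}\le Ce^{-r^2/C}.
\]
Take $R=3+(CC_0/\epsilon)^{1/\alpha}$, so that $|Ah|\le\epsilon$. Outside the above event, $w=h+W^h$ satisfies $0\le w\le2h$, and by \eqref{eq:W}
\[
Aw+\varphi(\cdot,w)=F^*+Ah\ge F .
\]
Proposition~\ref{prop:comp} gives $u(0,t)\le2h(0)$ for all $t$.

Ad (b): We may assume that $T$ is large and $c\le1$, so that $F\le\bar F\coloneqq\bar\varphi+1$. Let $\ell=\lceil T^{5+3/\alpha}\rceil$ and $\Lambda=\Lambda_\ell$. For $k=0,\dots,T$ put
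\[
h_k(x)=C_0\sqrt{\log T}+\bar FT\min\{1,|x|_\infty/\ell\}+k/T .
\]
By \eqref{eq:log}, $|Ah_k|\le CT^{-2-5\alpha}$. Let $w_k=h_k$ outside $\Lambda$ and $w_k=U_\Lambda[F^*+A_\Lambda h_k]$ in $\Lambda$. Then
\[
Aw_k+\varphi(\cdot,w_k)=F^*+Ah_k\quad\text{in }\Lambda.
\]
Since $A_\Lambda1\ge0$, the increments $D_k\coloneqq w_{k+1}-w_k$ are nonnegative.

Let $Q_x=x+\{1,\dots,T^5\}^n$. We apply Theorem~\ref{thm:main} and a union bound over the polynomially many pairs $(x,k)$. If $C_0$ is large, then with probability at least $1-C/T$
\[
|w_k(x)-h_k(x)|\le C_0\sqrt{\log T},\qquad|\av{w_k-h_k}{Q_x}|\le\frac1{4T}
\]
for all $x\in\Lambda$ and $0\le k\le T$. On this event $w_0\ge0$ and $\av{D_k}{Q_x}\ge1/(2T)$. Hence $J*D_k\ge c_1T^{-1-5\alpha}$ in $\Lambda$, for a constant $c_1>0$.

Put $\gamma=J_0+L$, and for $s\in[0,1]$ consider $w=w_{k+1}-e^{-\gamma s}D_k$. It starts at $w_k$, stays below $w_{k+1}$, and has $w_s=\gamma e^{-\gamma s}D_k\ge0$. In $\Lambda$ we have
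\begin{align*}
F-Aw-\varphi(\cdot,w)&\le F-F^*-Ah_{k+1}+e^{-\gamma s}\big(\gamma D_k-J*D_k\big)\\
&\le w_s+\big(c+C/T-e^{-\gamma}c_1\big)T^{-1-5\alpha}\le w_s,
\end{align*}
provided that $c\le e^{-\gamma}c_1/2$ and $T$ is large. Outside $\Lambda$ we have $w\ge\bar FT\ge u$ up to time $T$. By Proposition~\ref{prop:comp} and induction, $u(\cdot,k)\le w_k$ for all $k\le T$. Thus $u(0,T)\le2C_0\sqrt{\log T}+1$. The almost sure statement follows from the Borel--Cantelli lemma along $T=2^i$ and the monotonicity of $u$.

Ad (c): Let $v$ solve \eqref{eq:ode} in $\Lambda_R$ with $v=0$ outside. By comparison, $v$ is nondecreasing in time, $v\le u$, and $v\le G_{\Lambda_R}F$. So $v$ converges to an equilibrium, which dominates $U_{\Lambda_R}[F]$. It follows that
\[
\lim_{t\to\infty}u(0,t)\ge U_{\Lambda_R}[F](0)\quad\text{for every }R.
\]
By Theorem~\ref{thm:main} and Corollary~\ref{cor:nu}, the right-hand side equals $(F-F^*)g_R$ up to a tight error, and so it tends to infinity in probability. Other sites are handled by translation.
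\end{proof}

We close by pointing out where the smallness of $\alpha$ is used. Apart from the harmless bound $\alpha\le1/2$, it enters only in \eqref{eq:envav}. For small $\alpha$, a random walk with jump rates $J$ typically leaves a cube by a jump much longer than the cube itself. The cube then sees only strongly averaged values of the exterior. For $\alpha$ of order one the exit jump is comparable to the cube or shorter, and the feedback from the exterior is no longer small. Reaching the conjectured range $\alpha<n/2$ seems to require cancellations within the avalanches, which the argument above does not exploit.

\end{document}
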